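\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\tR}{\widetilde R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A four-letter criterion for freeness in quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subgroups of a discrete group may fail to be free although their shortest relation is arbitrarily long. We show that this is a purely classical phenomenon: if Hopf subalgebras of a compact quantum group are not free, then they satisfy a relation in which at most four irreducible representations have dimension greater than one. In the absence of nontrivial one-dimensional representations, pairwise freeness implies freeness, and minimal Hopf subalgebras always generate a graph product at the level of fusion rules. The same holds for tensor categories with no Fibonacci subcategory. We also extend Kesten's theorem on amenable normal subgroups to all compact matrix quantum groups. This contains the metric characterization of $U_Q^+$ due to Jeong and Youn.
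\end{abstract}

\maketitle

\section{Introduction}

Freeness is defined by infinitely many conditions, one for each reduced word, and it is natural to ask how little information suffices to certify it. For discrete groups, no test on words of bounded length can succeed. Indeed, $\mathbb Z_2*\mathbb Z_3$ is residually finite, so a finite group can contain subgroups of orders two and three whose shortest relation is as long as we wish. Freeness cannot be tested on pairs either, as the subgroups $\langle a\rangle$, $\langle b\rangle$, $\langle ab\rangle$ of $\mathbb F_2$ show. A single operator norm does suffice. Kesten \cite{Ke59} proved that the spectral radius of a finitely generated group is unchanged in a quotient exactly when the kernel is amenable, and deduced his characterization of free groups. Cadilhac and Collins \cite{CC22} extended that characterization to unitaries in finite von Neumann algebras.

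Jeong and Youn began the corresponding study for quantum groups. They showed that, among compact matrix quantum groups $(G,u)$, the free unitary quantum groups $U_Q^+$ are characterized by the sequence of moments of $\chi_u+\chi_u^*$ \cite{JY24}, and even by its reduced norm $2\sqrt2$ \cite{JY26}. Both criteria involve words of unbounded length, as they must for groups.

This leaves open whether long relations really occur in the quantum setting. For tensor categories, the question was raised by Izumi, Morrison and Penneys \cite{IMP16}, who asked which quotients a free product has besides the tensor product. It goes back to the work of Bisch--Haagerup and Bisch--Jones on compositions of subfactors \cite{BH96,BJ97}. When all simple objects are invertible, the full complexity of group theory appears. The case of two factors of rank two was settled with planar algebra methods in \cite{Liu15,IMP16}. We are not aware of an earlier result for general factors.

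In this paper, we show that invertible objects are the only source of long shortest relations in a quantum group. Let $(A_i)_{i\in I}$ be Hopf $*$-subalgebras of $\Pol(G)$. A \emph{letter} of index $i$ is a nontrivial irreducible representation with coefficients in $A_i$. A word is \emph{reduced} if consecutive letters have different indices. We call $A_i\neq\mathbb C$ \emph{minimal} if its only Hopf $*$-subalgebras are $\mathbb C$ and $A_i$.

\begin{maintheorem}
Let $G$ be a compact quantum group with Haar state $h_G$, and let $(A_i)_{i\in I}$ be a family of Hopf $*$-subalgebras of $\Pol(G)$.
\begin{enumerate}
\item The $A_i$ are free with respect to $h_G$ if and only if $h_G(\chi_{a_1}\cdots\chi_{a_m})=0$ for every nonempty reduced word $a_1\cdots a_m$ in which at most four letters have dimension greater than one.
\item Suppose that no letter has dimension one. Then the $A_i$ fail to be free if and only if $\chi_c\chi_c^*$ commutes with $\chi_e\chi_e^*$ for two letters $c,e$ of different indices. In particular, pairwise freeness implies freeness.
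\item Suppose in addition that the $A_i$ are minimal and distinct. Join $i\neq j$ by an edge when the characters in $A_i$ commute with those in $A_j$. Then the Hopf algebra generated by the $A_i$ has the fusion rules of their graph product.
\end{enumerate}
\end{maintheorem}

The hypothesis of (2) covers connected semisimple compact groups, their $q$-deformations, and the free quantum groups $O_F^+$, $U_Q^+$ and $S_N^+$ with $N\geq4$. Part (3) is a quantum form of the Goursat--Ribet lemma on subdirect products of simple groups \cite{Ri75}. For example, two copies of $\Pol(SO(3))$ in any compact quantum group are equal, are free, or have the fusion rules of $SO(3)\times SO(3)$.

The proof uses only fusion rules. It therefore applies to rigid $C^*$-tensor categories and to fusion categories, provided that the factors contain no Fibonacci subcategory (Theorem~\ref{thm:rings}). This answers the question of \cite{IMP16}, at the level of fusion rules, for any family of embedded minimal non-pointed factors of rank at least three. It also shows that $U_Q^+$ is characterized by the distribution of $\chi_u\chi_u^*$ together with the nonvanishing of one commutator (Theorem~\ref{thm:unitary}).

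When one-dimensional representations are present, no bounded test exists, and one has to return to norms. For this case we prove the quantum form of Kesten's theorem.

\begin{theorem}\label{thm:kesten}
Let $(G,u)$ be a compact matrix quantum group, let $H$ be a compact quantum group, and let $\pi:\Pol(G)\to\Pol(H)$ be a morphism of Hopf $*$-algebras. Then
\[
\norm{\chi_u+\chi_u^*}_{C_r(G)}\leq\norm{\pi(\chi_u+\chi_u^*)}_{C_r(H)},
\]
with equality if and only if $\pi$ extends to a $*$-homomorphism $C_r(G)\to C_r(H)$.
\end{theorem}

For surjective $\pi$, the last condition is coamenability of the quotient space, studied in \cite[Section 3]{KKSV22}. Duals of discrete groups give Kesten's theorem, and trivial $H$ gives the coamenability criterion of \cite{Ba99}. Since $C_r(U_Q^+)$ is simple \cite[Th\'eor\`eme 3]{Ba97}, the case $G=U_Q^+$ gives the main theorem of \cite{JY26}. We deduce a metric characterization of freeness for finitely generated Hopf subalgebras in Corollary~\ref{cor:metric}.

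\subsection*{AI tools disclosure.} The results and the text of this paper were produced by an AI system.

\section{Preliminaries}

\subsection{Compact quantum groups and representations}

Our references are \cite{Wo87,NT13}. All representations are unitary and finite-dimensional. For a representation $w\in B(H_w)\otimes\Pol(G)$, the operator $(\id\otimes h_G)(w)$ is the orthogonal projection onto the fixed vectors, and its trace is $h_G(\chi_w)$. Hence
\begin{equation}\label{eq:coeff}
h_G(\chi_w)=0\quad\Longleftrightarrow\quad h_G\text{ vanishes on all coefficients of }w.
\end{equation}
The Haar state is faithful on $C_r(G)$, so
\begin{equation}\label{eq:norm}
\norm{b}_{C_r(G)}=\lim_{k\to\infty}h_G\bigl((b^*b)^k\bigr)^{1/2k},\qquad b\in\Pol(G).
\end{equation}

\subsection{Fusion rings}

Following \cite{HI98}, a \emph{fusion ring} is a ring $R$ with a $\mathbb Z$-basis $\Irr(R)\ni1$, possibly infinite, with the following properties. The structure constants are nonnegative. There is an anti-multiplicative involution $x\mapsto\bar x$ permuting the basis such that
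\[
\tau(\bar xy)=\delta_{x,y},\qquad x,y\in\Irr(R),
\]
where $\tau$ is the coefficient of $1$. Finally, there is a \emph{dimension function}, that is, a unital ring homomorphism $d:R\to\mathbb R$ with $d(x)=d(\bar x)>0$ on the basis. Note that $\tau$ is a trace.

Basis elements are called \emph{simple}, and sums of them \emph{positive}. We write $x\subset y$ if the simple element $x$ occurs in the positive element $y$. Since multiplicities are integers, a positive $y$ is simple if and only if $\tau(\bar yy)=1$. A simple $x$ has $d(x)\geq1$, with equality if and only if $\bar xx=1$. In that case $x$ is called \emph{invertible}, and multiplication by $x$ permutes the basis.

A \emph{fusion subring} is a unital subring which is closed under the involution and spanned by simple elements. It is \emph{minimal} if it has exactly two fusion subrings. A \emph{morphism} $F:\tR\to R$ is a unital ring homomorphism preserving positivity and the involution. Then $d\circ F$ is a dimension function on $\tR$.

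The characters of $G$ span a fusion ring $R(G)$ with $\tau=h_G$ and $d=\dim$. Its fusion subrings correspond to the Hopf $*$-subalgebras of $\Pol(G)$. We call a simple element $c$ \emph{exceptional} if
\[
c^2=1+mc\qquad\text{for some integer }m\geq1.
\]
The ring $R(G)$ has no exceptional element, since $\dim c$ would be an integer greater than one dividing $1$. In a tensor category, an exceptional object is a Fibonacci object, meaning that $m=1$ \cite{Os03}.

\subsection{Free products and graph products}\label{sec:graph}

Let $\Gamma$ be a simple graph on $I$, and let $(R_i)_{i\in I}$ be fusion rings. A word $a_1\cdots a_m$ with $a_t\in\Irr(R_{i_t})\setminus\{1\}$ is \emph{$\Gamma$-reduced} if, between any two letters of the same index $i$, there is a letter whose index is neither equal nor adjacent to $i$. A \emph{shuffle} interchanges two consecutive letters with adjacent indices.

The \emph{graph product} is the universal unital ring generated by the $R_i$ in which $R_i$ and $R_j$ commute for adjacent $i,j$. A word which is not $\Gamma$-reduced can be shuffled until two letters of the same index meet, and so it is a sum of shorter words. The $\Gamma$-reduced words, taken up to shuffles, are orthonormal for the graph product of the traces \cite{Ml04,CF17}. They therefore form a basis, and the graph product is a fusion ring. If $\Gamma$ has no edges, it is the \emph{free product}.

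Fusion subrings $R_i\subseteq R$ are \emph{free} if $\tau$ vanishes on all nonempty reduced words. By \eqref{eq:coeff}, Hopf $*$-subalgebras of $\Pol(G)$ are free with respect to $h_G$ if and only if their fusion rings are free.

\subsection{Unitary free quantum groups}

The algebra $\Pol(U_Q^+)$ is generated by the entries of a matrix $v$, subject to the unitarity of $v$ and $Q(v_{ij}^*)Q^{-1}$ \cite{Wa95,VDW96}. By \cite[Th\'eor\`eme 1]{Ba97}, the simple elements $r_x$ of $R(U_Q^+)$ are indexed by the strings $x$ in two symbols $\alpha$ and $\beta=\bar\alpha$, where conjugation reverses strings, $r_\alpha=v$, and
\begin{equation}\label{eq:banica}
r_xr_y=\sum_{x=ag,\ y=\bar gb}r_{ab}.
\end{equation}

\section{Proof of the main theorem}

We treat graph products and $R(U_Q^+)$ together. Let $\tR$ be a fusion ring with trace $\widetilde\tau$, and let $I$ be the vertex set of a simple graph. Let $\cL\subseteq\Irr(\tR)\setminus\{1\}$ be a set of \emph{letters}, closed under conjugation, with maps $l,r:\cL\to I$ satisfying $l(\bar a)=r(a)$.

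We use the same symbol for a word and for its product, and we write $\bar w$ for the reversed word of conjugate letters. A letter is \emph{heavy} if it is not invertible. The \emph{weight} of a word is its number of heavy letters. A word is \emph{rigid} if $r(a)$ and $l(b)$ are neither equal nor adjacent whenever $b$ directly follows $a$. We call $\cL$ an \emph{alphabet} if the following hold.
\begin{enumerate}
\item[(A1)] If $r(a)=l(b)$, then every $c\subset ab$ other than $1$ is a letter with $l(c)=l(a)$ and $r(c)=r(b)$.
\item[(A2)] If $r(a)$ and $l(b)$ are adjacent, then $a$ commutes with $b$ and $\bar b$. If the graph has an edge, then all letters are heavy.
\item[(A3)] Every simple element is the product of a word. A word whose product is not simple is a sum of shorter words of no greater weight.
\item[(A4)] The products of rigid words are simple and pairwise distinct.
\end{enumerate}
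Merging two letters as in (A1) does not increase the weight, because a product of invertible elements is invertible. Put $\cL_i=\{a\in\cL:l(a)=r(a)=i\}$. By (A1), the set $\cL_i\cup\{1\}$ spans a fusion subring $\tR_i$.

By Section~\ref{sec:graph}, the nontrivial simple elements of the factors form an alphabet for any free product, with $l(a)=r(a)$ the index of $a$. The same is true for any graph product whose factors have no nontrivial invertible elements.

For $R(U_Q^+)$, take $I=\{\alpha,\beta\}$ with no edge. The letters are the $r_x$ with $x$ a nonempty alternating string. Let $l(r_x)$ be the first symbol of $x$, and let $r(r_x)$ be the conjugate of its last symbol. Then (A1)--(A4) follow from \eqref{eq:banica} and the unique factorization of a string into maximal alternating strings. All letters are heavy. The subrings $\tR_\alpha$ and $\tR_\beta$ have the fusion rules of $SO(3)$, so they are minimal.

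Now fix an alphabet and a morphism $F:\tR\to R$. Write $x\equiv y$ if $F(x)=F(y)$, and put
\[
\varepsilon=\tau\circ F-\widetilde\tau .
\]
This is a trace on $\tR$ which is nonnegative on positive elements. A word $w$ is a \emph{relation} if $\varepsilon(w)>0$. Cyclic rotations of relations are relations. If there is no relation, then $\varepsilon=0$, so $F$ sends distinct simple elements to distinct simple elements. Otherwise, let $n$ be the least weight of a relation. In the next five lemmas we assume that $n\geq3$.

\begin{lemma}\label{lem:simple}
Let $x$ be a word of weight $m$ whose product is simple. If $2m-2<n$, then $F(x)$ is simple.
\end{lemma}

\begin{proof}
We may remove invertible letters from both ends of $x$, and assume that $x$ is nonempty. If $x$ is a single letter, then $\bar xx$ is a sum of words of weight at most one. If $x=apb$ with $a,b$ heavy, then
\[
\varepsilon(\bar xx)=\varepsilon\bigl((\bar aa)\,p\,(b\bar b)\,\bar p\bigr),
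\]
and by (A1) the argument on the right is a sum of words of weight at most $2m-2$. In both cases $\varepsilon(\bar xx)=0$. Thus $\tau(\overline{F(x)}F(x))=\widetilde\tau(\bar xx)=1$.
\end{proof}

A \emph{polygon} is a relation of weight $n$ all of whose rotations are rigid.

\begin{lemma}\label{lem:even}
The number $n$ is even, and a polygon exists.
\end{lemma}

\begin{proof}
Let $w$ be a shortest relation of weight $n$. By (A3), all subwords of all rotations of $w$ have simple products. By (A1), $r(a)\neq l(b)$ for cyclically consecutive letters $a,b$.

Suppose that $n=2k+1$. For each of the $n$ heavy letters, rotate $w$ so that it starts with this letter, and write the result as $xy$, with $x$ of weight $k+1$ and $y$ of weight $k$. Both $F(x)$ and $F(y)$ are simple by Lemma~\ref{lem:simple}, and $\tau(F(x)F(y))>0$. Hence $x\equiv\bar y$. Apply $d\circ F$ and multiply the $n$ resulting identities. We obtain $D^{k+1}=D^k$, where $D>1$ is the product of the dimensions of the heavy letters of $w$. This is impossible, so $n=2k$ with $k\geq2$.

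Suppose that some rotation $a_1a_2\cdots$ of $w$ has $r(a_1)$ adjacent to $l(a_2)$. Then $w$ has exactly $2k$ letters, all heavy. Put $p=a_3\cdots a_k$, $x=a_1a_2\,p\,a_{k+1}$ and $y=a_{k+2}\cdots a_{2k}$. By (A2) and (A1),
\[
\varepsilon(\bar xx)=\varepsilon\bigl((\bar a_1a_1)(\bar a_2a_2)\,p\,(a_{k+1}\bar a_{k+1})\,\bar p\bigr)=0,
\]
since only words of weight at most $2k-1$ occur. Thus $F(x)$ is simple, and $x\equiv\bar y$. Lemma~\ref{lem:simple} also gives $a_1\cdots a_k\equiv\bar y\,\bar a_{k+1}$. Comparing dimensions yields $d(F(a_{k+1}))^2=1$, a contradiction. Hence $w$ is a polygon.
\end{proof}

From now on, $n=2k$. By (A4) and Lemma~\ref{lem:simple}, every rigid word of weight at most $k$ has a simple image. If $v,w$ are two such words, beginning with heavy letters $a,b$ such that $l(a)=l(b)$, then
\begin{equation}\label{eq:unique}
v\equiv w\quad\Longrightarrow\quad v\text{ and }w\text{ are the same word}.
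\end{equation}
Indeed, merging $\bar ab$ shows that $\varepsilon(\bar vw)=0$. So $v\equiv w$ gives $\widetilde\tau(\bar vw)=1$, and (A4) applies.

The following lemma is the key step. It produces new polygons by reflecting one half of a given polygon. A passage from a relation to a symmetric relation is also used in \cite[Section 3]{JY26}. Here, working at the least weight makes it an exact identity.

\begin{lemma}\label{lem:reflect}
Let $apbq$ be a polygon, where $a,b$ are heavy letters and $p,q$ are words of weight $k-1$. Put $i=r(a)$ and $j=l(b)$. Say that $c\in\Irr(\tR_i)$ and $c'\in\Irr(\tR_j)$ are \emph{matched} if $cp\equiv pc'$.
\begin{enumerate}
\item We have $\bar aa\,p\equiv p\,b\bar b$. Every $c\subset\bar aa$ and every $c'\subset b\bar b$ has a match.
\item If $c$ and $c'$ are matched, then either $c=c'=1$, or both are heavy letters and $c\,p\,\overline{c'}\,\bar p$ is a polygon.
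\item The elements $c$ which have a match span a nontrivial fusion subring of $\tR_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cutting the polygon into halves in two ways gives $ap\equiv\bar q\bar b$ and $pb\equiv\bar a\bar q$. Hence
\[
\bar aa\,p\equiv\bar a\bar q\bar b\equiv p\,b\bar b .
\]
For all $c\in\Irr(\tR_i)$ and $c'\in\Irr(\tR_j)$, the words $cp$ and $pc'$ are rigid of weight at most $k$, so their images are simple. Comparing simple summands on the two sides gives the matches.

(2) Suppose that $(c,c')\neq(1,1)$. Then $cp$ and $pc'$ are different words. If $c=1$, their lengths differ. If $c\neq1$, their first letters have different values of $l$, since $p$ is nonempty. By (A4), $\varepsilon(cp\,\overline{pc'})=1$. This relation has weight at least $2k$, so $c$ and $c'$ are heavy letters. Its rotations are rigid because $apb$ is rigid, $c\in\cL_i$ and $c'\in\cL_j$.

(3) If $c_1,c_2$ are matched with $c_1',c_2'$, then $c_1c_2p\equiv pc_1'c_2'$, so every summand of $c_1c_2$ has a match. Cutting the polygon in (2) into the halves $p\,\overline{c'}$ and $\bar pc$ gives $\bar cp\equiv p\,\overline{c'}$, so conjugates have matches as well. The subring is nontrivial because $\bar aa\neq1$.
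\end{proof}

\begin{lemma}\label{lem:long}
If $k\geq3$, then some letter is exceptional.
\end{lemma}

\begin{proof}
Fix a polygon $apbq$ as in Lemma~\ref{lem:reflect}, and let $E$ be the set of $c\neq1$ which have a match. It is a nonempty set of heavy letters, and $E\cup\{1\}$ spans a fusion subring. We claim that
\begin{equation}\label{eq:cube}
c\bar cc\in\mathbb Z1+\mathbb Zc,\qquad c\in E.
\end{equation}

Write $p=g\,x\,g_1\,t\,g_2$, where $t$ is the last heavy letter of $p$, the words $g,g_1,g_2$ have weight zero, and $x$ has weight $k-2\geq1$ and begins and ends with a heavy letter. If all letters are heavy, then $g,g_1,g_2$ are empty. Let $s_0$ be the first letter of $x$, and write $x=x_0s$ with $s$ its last letter. Fix a letter $f\subset t\bar t$.

Let $c\in E$ be matched with $c'$. A rotation of the polygon $c\,p\,\overline{c'}\,\bar p$ begins with
\[
\bar s_0\cdot(\bar g\,c\,g\,x\,g_1)\cdot t,
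\]
and the word in parentheses has weight $k-1$. By Lemma~\ref{lem:reflect}, there is a heavy letter $e_c\in\cL_{l(s_0)}$ such that
\begin{equation}\label{eq:second}
e_c\,(\bar g\,c\,g\,x\,g_1)\equiv(\bar g\,c\,g\,x\,g_1)\,f .
\end{equation}
Put $y_c=e_c\,\bar g\,c\,g\,x_0$ and $z=g\,x\,g_1f\bar g_1$. The word $y_cs$ is rigid of weight $k$, and $z$ does not depend on $c$. Since $g$ and $g_1$ are invertible, \eqref{eq:second} reads
\begin{equation}\label{eq:z}
g\,y_c\,s\equiv c\,z,\qquad c\in E.
\end{equation}

The polygon associated with \eqref{eq:second} has a rotation which begins with $\bar c\cdot(g\,y_c)\cdot s$, and $gy_c$ has weight $k-1$. Lemma~\ref{lem:reflect}(1) gives $c\bar c\,gy_c\equiv gy_c\,s\bar s$. Together with \eqref{eq:z}, this yields
\begin{equation}\label{eq:third}
(c\bar cc)\,z\equiv c\bar c\,g\,y_c\,s\equiv g\,y_c\,(s\bar ss).
\end{equation}
Now let $c_1\subset c\bar cc$ with $c_1\neq1$. Then $c_1\in E$. By \eqref{eq:z} for $c_1$ and by \eqref{eq:third}, the simple element $F(y_{c_1}s)$ occurs in $F(y_c\,s\bar ss)$. Each $s_1\subset s\bar ss$ is either $1$ or a letter with $l(s_1)=l(s)$, so $y_cs_1$ is rigid of weight at most $k$ and has a simple image. Hence $y_{c_1}s\equiv y_cs_1$ for some such $s_1$. By \eqref{eq:unique}, these two words coincide. They begin with $e_{c_1}\bar gc_1$ and $e_c\bar gc$, so $c_1=c$. This proves \eqref{eq:cube}.

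Suppose that $1\subset c\bar cc$ for some $c\in E$. Then $\bar c\subset c\bar c$, so every summand of $\bar cc$ occurs in $c\bar cc$. Thus $\bar cc=1+mc$, and $m\geq1$ since $c$ is heavy. As $\bar cc$ is self-conjugate, $c=\bar c$. Hence $c$ is exceptional.

Otherwise, $c\bar cc$ is a multiple of $c$ for every $c\in E$. Given $c\in E$, choose $c_1\subset c\bar c$ with $c_1\neq1$, so that $c_1\in E$. Then $c_1c$ is a multiple of $c$, namely $c_1c=d(c_1)c$. Thus $c_1$ occurs $d(c_1)$ times in $c\bar c$, and
\[
d(c)^2\geq1+d(c_1)^2 .
\]
Repeating this step produces elements of $E$ with $d^2<1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:square}
Suppose that $k=2$ and that all letters are heavy. Then there are distinct nonadjacent $i,j\in I$ and letters $c\in\cL_i$, $e\in\cL_j$ such that $F(c\bar c)$ commutes with $F(e\bar e)$. If $\tR_i$ and $\tR_j$ are minimal, then $F(\tR_i)$ and $F(\tR_j)$ commute.
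\end{lemma}

\begin{proof}
Take a polygon $apbq$, in which $p$ is now a single letter, and put $i=r(a)$ and $j=l(p)$. These vertices are distinct and nonadjacent. Lemma~\ref{lem:reflect} gives a polygon $c\,p\,\overline{c'}\,\bar p$ with $c\in\cL_i$. Applied to the rotation $\bar p\,c\,p\,\overline{c'}$, it gives a polygon
\begin{equation}\label{eq:square}
e\,c\,\overline{e'}\,\bar c,\qquad e,e'\in\cL_j .
\end{equation}
Applied to the rotation $\bar c\,e\,c\,\overline{e'}$, it gives $c\bar c\,e\equiv e\,c\bar c$. Taking conjugates, the same holds with $\bar e$ in place of $e$. This proves the first assertion.

Suppose that $\tR_i$ and $\tR_j$ are minimal. In the last application, Lemma~\ref{lem:reflect}(3) shows that every element of $\cL_i$ has a match. Thus, whenever $e$ starts a polygon of the form \eqref{eq:square}, every $f\in\cL_i$ starts a polygon $f\,e\,\overline{f'}\,\bar e$ with $f'\in\cL_i$. This statement also holds with $i$ and $j$ interchanged. Applying it three times, we find that for all $f\in\cL_i$ and $e\in\cL_j$ there are $e'\in\cL_j$ and $f'\in\cL_i$ such that
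\[
ef\equiv fe',\qquad fe\equiv ef' .
\]
Hence $fe\equiv ef'\equiv f'e''$ for some $e''\in\cL_j$. By \eqref{eq:unique}, $f'=f$, so $fe\equiv ef$.
\end{proof}

We can now prove the main theorem in its general form. The statement in the introduction is the case $R=R(G)$, in which there are no exceptional elements.

\begin{theorem}\label{thm:rings}
Let $R$ be a fusion ring, and let $(R_i)_{i\in I}$ be fusion subrings with no exceptional elements.
\begin{enumerate}
\item The $R_i$ are free if and only if $\tau$ vanishes on all nonempty reduced words with at most four non-invertible letters.
\item Suppose that no $R_i$ has a nontrivial invertible element. Then the $R_i$ fail to be free if and only if $c\bar c$ commutes with $e\bar e$ for some $i\neq j$ and some nontrivial simple $c\in R_i$, $e\in R_j$.
\item Suppose in addition that the $R_i$ are minimal and distinct. Then they generate their graph product, for the graph which joins $i\neq j$ when $R_i$ and $R_j$ commute.
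\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2), let $\tR$ be the free product of the $R_i$. For (3), let it be their graph product. Let $F:\tR\to R$ be the canonical morphism. If a relation exists, then $n\in\{0,1,2,4\}$ by Lemmas~\ref{lem:even} and~\ref{lem:long}.

(1) If the $R_i$ are not free, then a relation exists. A shortest relation of weight $n$ is nonempty, and it is reduced by (A1). It has at most four heavy letters. The other implication is trivial.

(2) Suppose that the $R_i$ are not free. All letters are heavy, and $\varepsilon$ vanishes on each factor, so $n\in\{2,4\}$. If $n=2$, then two of the subrings share a nontrivial simple element, and we take it as both $c$ and $e$. If $n=4$, we apply Lemma~\ref{lem:square}. Conversely, in a free product, $(c\bar c-1)(e\bar e-1)$ and $(e\bar e-1)(c\bar c-1)$ are nonzero sums of reduced words with different first indices. So $c\bar c$ and $e\bar e$ do not commute.

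(3) Distinct minimal subrings share no nontrivial simple element, so a relation would force $n=4$. Lemma~\ref{lem:square} would then give distinct nonadjacent $i,j$ such that $R_i$ and $R_j$ commute, contrary to the definition of the graph. Hence there is no relation, and $F$ sends distinct simple elements to distinct simple elements.
\end{proof}

Two nonadjacent vertices give infinitely many simple elements. So in a fusion category, distinct minimal non-pointed fusion subcategories of rank at least three always generate a category with the fusion rules of their Deligne product.

For subfactors, let $N\subset P\subset M$ be inclusions of $\mathrm{II}_1$ factors of finite index, and let $M_1$ be the basic construction for $N\subset M$. The composition is \emph{free} if the fusion rings generated by the $P$-bimodules $L^2(P)\otimes_NL^2(P)$ and $L^2(M)$ are free. For inclusions with principal graphs of type $A$, this is the Fuss--Catalan case of \cite{BJ97}.

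\begin{corollary}
Suppose that the principal graphs of $N\subset P$ and $P\subset M$ belong to $\{A_6,A_8,A_{10},\ldots\}\cup\{A_\infty\}$. Then the composition is free if and only if $\dim(N'\cap M_1)=3$.
\end{corollary}

\begin{proof}
The two bimodules have the form $1+c$ and $1+e$, with $c,e$ simple and self-conjugate, and
\[
\dim(N'\cap M_1)=\tau\bigl(((1+c)(1+e))^2\bigr)\geq3+\tau(cece).
\]
In the free case, the dimension equals $3$. The two fusion rings are commutative, minimal and non-pointed, and have rank at least three. If they are not free, then they coincide or commute by Theorem~\ref{thm:rings}(3). In either case $\tau(cece)=\tau(c^2e^2)\geq1$.
\end{proof}

We next return to the free unitary quantum groups.

\begin{theorem}\label{thm:unitary}
Let $(G,u)$ be a compact matrix quantum group with $\dim u\geq2$. Then $(G,u)\cong(U_Q^+,v)$ for some $Q$ if and only if
\[
h_G\bigl((\chi_u\chi_u^*)^m\bigr)=\frac1{m+1}\binom{2m}{m}\quad\text{for all }m\geq1,
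\qquad\text{and}\qquad[\chi_u\chi_u^*,\chi_u^*\chi_u]\neq0 .
\]
\end{theorem}

\begin{proof}
Both conditions hold for $U_Q^+$ by \eqref{eq:banica}. Conversely, choose $Q$ such that $Q(u_{ij}^*)Q^{-1}$ is unitary. Let $\pi:\Pol(U_Q^+)\to\Pol(G)$ be the canonical surjection, and let $F:R(U_Q^+)\to R(G)$ be the induced morphism.

By the first condition and traciality, $\varepsilon$ vanishes on all powers of $r_\alpha r_\beta$ and $r_\beta r_\alpha$. By positivity, it vanishes on $\tR_\alpha$ and $\tR_\beta$. So $\varepsilon(\bar aa)=0$ for every letter $a$, and $F(a)$ is simple of dimension greater than one. Thus, if a relation exists, then $n\in\{2,4\}$ by Lemmas~\ref{lem:even} and~\ref{lem:long}.

If $n=2$, then $a\equiv b$ for two distinct letters, and (A1) forces $l(a)\neq l(b)$. Hence $a\bar a\equiv b\bar b$. The dimension of a letter increases strictly with the length of its string, so comparing the smallest nontrivial summands gives $r_{\alpha\beta}\equiv r_{\beta\alpha}$. This means that $\chi_u\chi_u^*=\chi_u^*\chi_u$. If $n=4$, then $\chi_u\chi_u^*$ and $\chi_u^*\chi_u$ commute by Lemma~\ref{lem:square}. Both cases contradict the second condition.

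Therefore $\varepsilon=0$. By \eqref{eq:coeff}, $h_G\circ\pi$ is the Haar state of $U_Q^+$. Since this state is faithful, $\pi$ is injective.
\end{proof}

\begin{remark}
The number four is optimal, as the two factors of $SO(3)\times SO(3)$ show. Exceptional elements must be excluded from Theorem~\ref{thm:rings}: there is a fusion category generated by two Fibonacci objects whose shortest relation is $cec=ece$ \cite{Liu15,IMP16}. Theorem~\ref{thm:unitary} still uses all moments of $\chi_u\chi_u^*$. Whether finitely many of them suffice is a form of Jones's problem of bounding supertransitivity \cite{Jo12}, which we do not settle.
\end{remark}

\section{Proof of Kesten's theorem for quantum groups}

The idea of moving mass from the kernel to the identity comes from \cite{Ke59}. In the quantum setting, the perturbed element is no longer a combination of characters.

\begin{proof}[Proof of Theorem~\ref{thm:kesten}]
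Put $X=\chi_u+\chi_u^*$ and $\varphi=h_H\circ\pi$. All norms are reduced norms. For a representation $w$ of $G$ and $T\in B(H_w)$, write
\[
[T]_w=(\Tr\otimes\id)\bigl((T\otimes1)w\bigr).
\]
The set $\mathcal P$ of all $[T]_w$ with $T\geq0$ is closed under sums and products. The projection $P_w=(\id\otimes\varphi)(w)$ onto the $H$-fixed vectors dominates the projection onto the $G$-fixed vectors. Hence $0\leq h_G\leq\varphi$ on $\mathcal P$, and \eqref{eq:norm} gives
\begin{equation}\label{eq:mono}
\norm{a}\leq\norm{\pi(a)},\qquad a=a^*\in\mathcal P .
\end{equation}
This proves the stated inequality. It also gives equality when $\pi$ extends to $C_r(G)$.

Conversely, suppose that $\norm{X}=\norm{\pi(X)}=\rho$. The odd moments of $X$ are nonnegative, so $\rho$ lies in the spectrum of $X$. Extend evaluation at $\rho$ to a state $\omega$ on $C_r(G)$. Fix $k\geq1$, and let $w$ be the $k$-th tensor power of $1\oplus u\oplus\bar u$. Then
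\[
\omega(\chi_w)=(1+\rho)^k\geq\norm{\pi(\chi_w)} .
\]
The element $\nu=[P_w]_w=(\varphi\otimes\id)\Delta(\chi_w)$ is self-adjoint, and $\pi(\nu)=\Tr(P_w)1$. Therefore
\[
a=\chi_w-\nu+\Tr(P_w)1=[1-P_w]_w+\Tr(P_w)1
\]
is a self-adjoint element of $\mathcal P$ with $\pi(a)=\pi(\chi_w)$. By \eqref{eq:mono}, $\omega(a)\leq\omega(\chi_w)$. In terms of the contraction $\Omega=(\id\otimes\omega)(w)$, this says that
\[
\Tr(P_w\Omega)\geq\Tr(P_w).
\]
It follows that $\Omega$ and $\Omega^*$ fix the range of $P_w$ pointwise, so $P_w\Omega=P_w$. As $k$ varies, the coefficients of $w$ span $\Pol(G)$. Hence
\begin{equation}\label{eq:absorb}
\varphi=(h_H\otimes\omega)\circ(\pi\otimes\id)\Delta .
\end{equation}

The state $h_H\otimes h_G$ is faithful on $C_r(H)\otimes_{\min}C_r(G)$, and its composition with $(\pi\otimes\id)\Delta$ is $h_G$. So $(\pi\otimes\id)\Delta$ is isometric for the reduced norms. By \eqref{eq:absorb}, $|\varphi(b)|\leq\norm{b}$ for all $b\in\Pol(G)$. Finally, \eqref{eq:norm} gives
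\[
\norm{\pi(b)}=\lim_{k\to\infty}\varphi\bigl((b^*b)^k\bigr)^{1/2k}\leq\norm{b}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:metric}
Let $u_1,\ldots,u_s$, with $s\geq2$, be representations of a compact quantum group $G$ whose coefficients generate Hopf $*$-subalgebras $A_1,\ldots,A_s\neq\mathbb C$. If $s=2$, assume that $A_1$ and $A_2$ are not both two-dimensional. Let $\mu_i$ be the distribution of $X_i=\chi_{u_i}+\chi_{u_i}^*$ under $h_G$. Then
\[
\norm{X_1+\cdots+X_s}_{C_r(G)}\geq\max\operatorname{supp}(\mu_1\boxplus\cdots\boxplus\mu_s),
\]
with equality if and only if $A_1,\ldots,A_s$ are free.
\end{corollary}

\begin{proof}
Let $\Pol(\widetilde G)=A_1*\cdots*A_s$, whose Haar state is the free product state \cite{Wa95}, and let $\pi:\Pol(\widetilde G)\to\Pol(G)$ be the canonical map. The right-hand side is the norm of $\sum X_i$ in $C_r(\widetilde G)$, because the moments of this element are nonnegative. Theorem~\ref{thm:kesten} gives the inequality, and freeness gives equality.

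Suppose that equality holds. By Theorem~\ref{thm:kesten}, $\varphi=h_G\circ\pi$ extends to a state on $C_r(\widetilde G)$. If the $A_i$ are not free, then $\varphi(x)\geq1$ for some nonempty reduced word $x\in R(\widetilde G)$. For every word $y$,
\begin{equation}\label{eq:conj}
\varphi(yx\bar y)=\varphi(x\bar yy)\geq\varphi(x)\geq1 .
\end{equation}

We may assume that some index $j$ differs from the indices of the first and last letters of $x$. This is automatic unless $s=2$ and these two indices differ. In that case one factor, say $A_1$, has at least two letters, since there are no exceptional elements. Replacing $x$ by $\bar x$ if necessary, let $x$ start with a letter $b$ of index $1$, and choose a letter $a\neq\bar b$ of index $1$. Then $ax\bar a$ is a sum of reduced words which start and end with index $1$. By \eqref{eq:conj}, one of them can replace $x$.

Using three fixed letters, we can form a set $Y_m$ of at least $2^{\lfloor m/2\rfloor}$ reduced words of length $m$ ending with index $j$. The words $yx\bar y$, $y\in Y_m$, are distinct and reduced of length $2m+|x|$. The Haagerup inequality for reduced free products \cite[Section 3]{DHR97} states that $\norm{T}\leq C(2\ell+1)\norm{T}_2$ for every linear combination $T$ of reduced words of length $\ell$ in a fixed finite set of letters, where $C$ depends only on that set. For $T=\sum_{y\in Y_m}yx\bar y$, we obtain
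\[
|Y_m|\leq\varphi(T)\leq\norm{T}_{C_r(\widetilde G)}\leq C(4m+2|x|+1)\,|Y_m|^{1/2}.
\]
This fails for large $m$, so the $A_i$ are free.
\end{proof}

\end{document}
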